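\documentclass[reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ie}{{\it i.e.\/}\ }
\newcommand{\cf}{{\it cf.\/}\ }

\title[]{Rational maps without specification, with or without neutral cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a rational map with a Cremer cycle never has the specification property on its Julia set. This answers in the negative a question raised by Chung, Rivera-Letelier and Takahasi in connection with large deviations. The same conclusion holds when the closure of a Siegel disk lies in a domain of univalence. We then construct quadratic polynomials, some of them with all cycles repelling, for which the time needed to pass from one orbit segment to another exceeds any function prescribed in advance. These maps have no specification with sublinear gaps, and their measure of maximal entropy is not a weak Gibbs measure. Outside two explicit classes, a quadratic polynomial with connected Julia set has specification if and only if this set is locally connected.
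\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper concerns the hypothesis from which large deviation lower bounds are most often derived, namely specification. We show that it fails for a whole class of rational maps, we measure how badly it can fail, and we compare it with local connectivity. We start with the first point.

\subsection{The case of neutral cycles}

Let $T$ be a rational map of degree at least $2$, with Julia set $J$. When $T$ is hyperbolic, Comman \cite{com} obtained level-2 large deviation principles for separated sets, preimages, periodic points and Birkhoff averages from a single dynamical input: every invariant measure is a limit, weakly$^*$ and in entropy, of unique equilibrium states. He asked how general this property is. The principles for the last three families were later extended to topological Collet--Eckmann maps and H\"older potentials \cite{com-riv}.

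The classical source of such approximations is Bowen's specification property (\cite{bow}, \cite{sig}, \cite{you}, \cite{ekw}). On the interval it is automatic, since by a theorem of Blokh every topologically mixing map has it (see \cite{buz}). Chung, Rivera-Letelier and Takahasi use this fact in their proof of the large deviation principle for all topologically exact smooth interval maps with non-flat critical points \cite{crt}. Now every rational map is topologically exact on its Julia set. These authors observe that their methods extend to the rational maps that are backward stable in the sense of \cite{lev}, and they leave open whether every rational map has specification (\cite{crt}, \S 1.2). Positive results are known under additional assumptions, for instance for polynomials with connected and locally connected Julia set; see also \cite{hun-tho} for parabolic maps.

Our main result is that the answer is negative. \emph{No rational map with a Cremer cycle has specification on its Julia set}, and the same is true when the closure of a Siegel disk lies in a domain of univalence (Theorem \ref{main}). What fails is in fact a much weaker property, which asks only that two orbit segments can be joined in bounded time. As a consequence these maps are not factors of irreducible subshifts of finite type (Corollary \ref{coding}).

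The proof has two ingredients. The first is a counting argument. Joining an orbit segment to the whole future of a repelling periodic point forces the shadowing orbit to land exactly on that point, hence to pass through a fixed finite set. Where the map is injective, this leaves only finitely many shadowing orbits (Lemma \ref{minimal}). The second ingredient is P\'erez-Marco's hedgehog, an invariant continuum on which the map is injective and whose boundary carries infinitely many well separated orbits.

\subsection{The example of the quadratic family}

One may hope to repair the situation by excluding neutral cycles, or by letting the gaps grow with the length of the segments, as in \cite{mar}. Neither is enough. Fix any sequence $(L_n)$. We show that for a generic $\lambda$ in the unit circle, the polynomial $\lambda z+z^2$ has, for infinitely many $n$, a Bowen ball of length $n$ and of fixed radius that stays in a small disk during $L_n$ iterations. The same holds for uncountably many quadratic polynomials whose cycles are all repelling (Theorem \ref{generic}).

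Such a ball has mass at most $2^{-L_n}$ for the measure of maximal entropy, and it contains no periodic point of period at most $L_n$ (Corollary \ref{consequences}). The construction uses the discontinuity of Julia sets at Siegel parameters \cite{dou-cont}. The examples without neutral cycles come from repeated satellite bifurcations, as do the non-locally connected Julia sets of Douady and Hubbard (\cite{mil-lc}, \cite{sor}, \cite{lev}).

\subsection{Important remark}

Our results rule out methods, and they do not contradict the large deviation principles themselves. The arguments based on specification or on the gluing orbit property (\cite{you}, \cite{ekw}, \cite{bom-var}), as well as those based on weak Gibbs estimates \cite{pfi-sul}, cannot cover all rational maps, nor even all quadratic polynomials with only repelling cycles. The scheme of \cite{com} assumes none of these hypotheses.

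We do not characterize specification for all rational maps. For quadratic polynomials with connected Julia set we prove that it is equivalent to local connectivity, except in two classes that we cannot decide completely (Theorem \ref{lc} and Remark \ref{open}).

\subsection{Organization}

The definitions and the results quoted from the literature are collected in \S \ref{prelim}. The main theorem is proved in \S \ref{general}, and the examples are constructed in \S \ref{examples}. Local connectivity is discussed in \S \ref{section-lc}.

\section{Preliminaries}\label{prelim}

Let $\rho$ be the spherical distance. For $x\in J$, $n\ge0$ and $\varepsilon>0$ we put
\[
B_n(x,\varepsilon)=\{y\in J:\rho(T^jy,T^jx)\le\varepsilon\ \textnormal{ for } 0\le j\le n\}.
\]
We say that $T$ has \textit{specification} if for each $\varepsilon>0$ there is an integer $M$ with the following property. Given $x_1,\dots,x_k\in J$, integers $n_1,\dots,n_k\ge0$ and integers $m_1,\dots,m_{k-1}\ge M$, there is $y\in J$ such that $T^{s_i}y\in B_{n_i}(x_i,\varepsilon)$ for all $i$, where $s_1=0$ and $s_{i+1}=s_i+n_i+m_i$. We do not require $y$ to be periodic. Specification implies the following property, and so does the gluing orbit property of \cite{bom-var}.

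\begin{property}\label{gluing}
For each $\varepsilon>0$ there is an integer $M$ such that, for all $x,x'\in J$ and all $n,n'\ge0$, we have
\[
B_n(x,\varepsilon)\cap T^{-(n+m)}B_{n'}(x',\varepsilon)\neq\emptyset
\]
for some $m\in\{0,\dots,M\}$.
\end{property}

These notions make sense for any continuous map of a compact metric space. They do not depend on the metric, and they pass to topological factors.

We refer to \cite{mil} for the basic facts of complex dynamics. A point $p$ of period $q$ is \textit{neutral} if $(T^q)'(p)=e^{2\pi i\theta}$ with $\theta$ real, and \textit{irrationally neutral} if moreover $\theta$ is irrational. In the latter case either $p\in J$, and $p$ is a \textit{Cremer point}, or $p$ is the center of a \textit{Siegel disk}. The second case occurs whenever $\theta$ is of \textit{bounded type}, \ie has bounded partial quotients (Siegel). There is a dense set of $\theta$ for which the first case always occurs (Cremer).

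Let $p$ be irrationally neutral of period $q$, and put $F=T^q$. A domain $U$ containing $p$ is \textit{admissible} if, in some M\"obius coordinate, it is a bounded Jordan domain with smooth boundary, and both $F$ and the branch of $F^{-1}$ fixing $p$ are holomorphic and univalent on a neighborhood of $\overline U$. Small disks centered at $p$ are admissible. The following is proved in \cite[Theorems 1 and 2]{per}.

\begin{theorem}\label{PM}\textnormal{(\textbf{P\'erez-Marco})}
Let $U$ be admissible. There is a compact connected set $K$, with connected complement, such that
\[
p\in K\subset\overline U,\qquad K\cap\partial U\neq\emptyset,\qquad F(K)=K.
\]
If $h:\{|\zeta|>1\}\to\C\setminus K$ is a conformal map fixing $\infty$, then $h^{-1}\circ F\circ h$ extends to an analytic diffeomorphism $g$ of the unit circle, with rotation number $\theta$.
\end{theorem}

We combine it with the following result (\cite{her}, Chapter VII).

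\begin{theorem}\label{HK}\textnormal{(\textbf{Herman, Katok})}
For a $C^2$ diffeomorphism of the circle with irrational rotation number, every invariant Borel set has zero or full Lebesgue measure.
\end{theorem}

The next two theorems (\cite{zha}, \cite{man}) are needed only in \S \ref{examples}.

\begin{theorem}\label{Zhang}\textnormal{(\textbf{Zhang})}
The boundary of an invariant Siegel disk of bounded type of a rational map is a Jordan curve containing a critical point.
\end{theorem}

\begin{theorem}\label{Mane}\textnormal{(\textbf{Ma\~n\'e})}
Let $\Lambda\subset J$ be a compact set with $T(\Lambda)=\Lambda$. Assume that $\Lambda$ contains no critical point and no parabolic point, and that it does not meet the $\omega$-limit set of any recurrent critical point. Then $|(T^k)'|>1$ on $\Lambda$ for some $k\ge1$.
\end{theorem}

Finally, a quadratic polynomial has at most one non-repelling cycle in $\C$ \cite{dou}. If it has one, its Julia set is connected. If this cycle is a Siegel cycle, then the critical point belongs to $J$, and every bounded Fatou component is eventually mapped to a Siegel disk of the cycle \cite{mil}.

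\section{Neutral cycles and hedgehogs}\label{general}

In this section $T$ is any rational map of degree at least $2$. We begin with the counting argument. It is in the spirit of the relation between bounded complexity and equicontinuity found in \cite{bhm}.

\begin{lemma}\label{minimal}
Assume that $T$ fulfils Property \ref{gluing}. Let $q\ge1$, put $F=T^q$, and let $\Lambda\subset J$ be a compact set such that $F(\Lambda)=\Lambda$ and $F$ is injective on a neighborhood of $\Lambda$. If some forward $F$-orbit is dense in $\Lambda$, then $\Lambda$ has no proper non-empty closed subset $\Lambda'$ with $F(\Lambda')\subset\Lambda'$.
\end{lemma}

\proof
Fix a repelling periodic point $z$. There is $\varepsilon_0>0$ such that
\begin{equation}\label{minimal-eq1}
\bigcap_{n'\ge0}B_{n'}(z,\varepsilon_0)=\{z\}.
\end{equation}
Let $\varepsilon\le\varepsilon_0$, let $M$ be given by Property \ref{gluing}, and consider the finite set
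\[
Z_\varepsilon=\bigcup_{m=0}^M T^{-m}(z).
\]
Given $x\in J$ and $n\ge0$, the sets $B_n(x,\varepsilon)\cap T^{-(n+m)}B_{n'}(z,\varepsilon)$ are compact and decrease with $n'$. For some $m\le M$ they are non-empty for infinitely many $n'$, and so their intersection is non-empty. By (\ref{minimal-eq1}) we get
\begin{equation}\label{minimal-eq2}
\forall x\in J,\ \forall n\ge0,\qquad B_n(x,\varepsilon)\cap T^{-n}(Z_\varepsilon)\neq\emptyset.
\end{equation}

Suppose that a set $\Lambda'$ as in the statement exists, and let $x\in\Lambda$ have a dense forward $F$-orbit. Then $x\notin\Lambda'$, so $\delta=\rho(x,\Lambda')$ is positive. We define inductively integers $0=t_1<t_2<\cdots$ such that
\begin{equation}\label{minimal-eq3}
\forall i<k,\qquad \rho(F^{t_k-t_i}x,\Lambda')<\delta/2.
\end{equation}
Assume that $t_1,\dots,t_{k-1}$ have been chosen. The orbit of $x$ comes arbitrarily close to the invariant set $\Lambda'$. Hence there is $s\ge1$ such that $\rho(F^{s+j}x,\Lambda')<\delta/2$ for $0\le j\le t_{k-1}$, and it suffices to put $t_k=s+t_{k-1}$.

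Since $F(\Lambda)=\Lambda$, there are points $a_i\in\Lambda$ with $F^{t_i}a_i=x$. For $i<k$ we have $F^{t_k}a_k=x$ and $F^{t_k}a_i=F^{t_k-t_i}x$, so (\ref{minimal-eq3}) gives
\begin{equation}\label{minimal-eq4}
\rho(F^{t_k}a_i,F^{t_k}a_k)>\delta/2.
\end{equation}

Choose $\varepsilon<\min\{\varepsilon_0,\delta/4\}$ such that $F$ is injective on the closed $\varepsilon$-neighborhood of $\Lambda$. Let $N>\textnormal{Card\,}Z_\varepsilon$ and put $n=t_N$. By (\ref{minimal-eq2}), for each $i\le N$ there is $y_i\in B_{nq}(a_i,\varepsilon)$ with $F^ny_i\in Z_\varepsilon$. These $N$ points are distinct by (\ref{minimal-eq4}). For $0\le j\le n$ the points $F^jy_i$ lie within distance $\varepsilon$ of $\Lambda$, so the points $F^ny_1,\dots,F^ny_N$ are distinct as well. This contradicts the choice of $N$.
\endproof

The existence of dense orbits in the boundary of a hedgehog is due to P\'erez-Marco \cite{per-cras}. We recall the argument, and we add the inclusion in the Julia set.

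\begin{lemma}\label{transitive}
Let $F=T^q$ and $K$ be as in Theorem \ref{PM}. Then $F(\partial K)=\partial K$, and some forward $F$-orbit is dense in $\partial K$. If $K$ meets $J$, then $\partial K=K\cap J$.
\end{lemma}

\proof
The first equality holds because $F$ is univalent near $K$ and $F(K)=K$.

By Fatou's theorem, $h$ has a non-tangential limit $h^*(\zeta)\in\partial K$ at almost every point $\zeta$ of the circle. The map $g$ preserves null sets and is conformal near the circle, so it preserves non-tangential approach. Therefore
\begin{equation}\label{transitive-eq1}
F\circ h^*=h^*\circ g\qquad\textnormal{almost everywhere}.
\end{equation}

Let $A$ be a subset of the circle with positive measure, and let $A'$ be the set of points of $A$ that never return to $A$. The sets $g^n(A')$, $n\in\mathbb Z$, are pairwise disjoint. If $A'$ had positive measure, we could split it into two parts of positive measure, and their orbits would contradict Theorem \ref{HK}. So almost every point of $A$ returns to $A$, and hence returns infinitely often. The set of points visiting $A$ infinitely often is invariant, so it has full measure by Theorem \ref{HK}.

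The harmonic measure of a simply connected domain is supported on its whole boundary. Thus $\{\zeta:h^*(\zeta)\in V\}$ has positive measure for each open set $V$ meeting $\partial K$. We apply the preceding paragraph to these sets, with $V$ in a countable basis. By (\ref{transitive-eq1}) we obtain a point $x\in\partial K$ whose forward orbit visits infinitely often every open set meeting $\partial K$.

Since $K$ is bounded and invariant, its interior lies in the Fatou set, and so $K\cap J\subset\partial K$. Assume that $K\cap J\neq\emptyset$, and suppose that $x\notin J$. As $x$ is recurrent, its Fatou component is periodic. By the classification of periodic components, either $x$ is an attracting periodic point or it lies in a rotation domain. In both cases the closure of its orbit is contained in the Fatou set. This is impossible, since this closure is $\partial K$ and meets $J$. Hence $x\in J$, and therefore $\partial K\subset J$.
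\endproof

We can now prove the main result.

\begin{theorem}\label{main}
Let $T$ be a rational map of degree at least $2$ satisfying one of the following conditions.
\begin{itemize}
\item[\textnormal{a)}] $T$ has a Cremer periodic point.
\item[\textnormal{b)}] $T$ has a periodic Siegel disk whose closure is contained in an admissible domain.
\end{itemize}
Then $T$ does not fulfil Property \ref{gluing}. In particular, $T$ does not have specification on its Julia set.
\end{theorem}

\proof
Let $p$ be the Cremer point, or the center of the Siegel disk $\Delta$. Let $q$ be its period and put $F=T^q$. In case a), let $U$ be any admissible domain and put $S=\{p\}$. In case b), let $U$ be an admissible domain containing $\overline\Delta$ and put $S=\partial\Delta$. In both cases $S$ is a compact subset of $U\cap J$, and $F(S)\subset S$.

Let $K$ be given by Theorem \ref{PM}, and put $\Lambda'=K\cap S$. This set is non-empty. This is clear in case a), and in case b) the connected set $K$ joins the point $p\in\Delta$ to $\partial U$, so it meets $\partial\Delta$. By Lemma \ref{transitive}, the set $\Lambda=\partial K$ is equal to $K\cap J$, it satisfies $F(\Lambda)=\Lambda$, and it has a dense forward $F$-orbit. Moreover $F$ is injective on a neighborhood of $\Lambda$, because $\Lambda\subset\overline U$.

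The set $\Lambda'$ is a closed subset of $\Lambda$ with $F(\Lambda')\subset\Lambda'$. It is a proper subset, since $\Lambda$ contains the non-empty set $K\cap\partial U$ whereas $\Lambda'\subset U$. By Lemma \ref{minimal}, Property \ref{gluing} cannot hold.
\endproof

Irreducible subshifts of finite type fulfil Property \ref{gluing}, and this property passes to factors. This gives the following corollary.

\begin{corollary}\label{coding}
Under the hypotheses of Theorem \ref{main}, the system $(J,T)$ is not a topological factor of any irreducible subshift of finite type, nor of any system with specification.
\end{corollary}

\begin{remark}
The obstruction in Theorem \ref{main} is dynamical, and is not explained by the topology of $J$. Indeed, the theorem applies to the cubic Newton maps with a Cremer cycle and a locally connected Julia set found by Roesch \cite{roe}.
\end{remark}

\section{Examples}\label{examples}

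In this section we consider the family
\[
T_\lambda(z)=\lambda z+z^2,\qquad \lambda\in\cA=\{\lambda\in\C:1/2<|\lambda|<2\}.
\]
We denote by $J_\lambda$ the Julia set of $T_\lambda$, we use the Euclidean distance, and ``cycle'' means cycle in $\C$. We write $D_s=\{|z|<s\}$, and we fix
\[
r=1/20,\qquad\varepsilon=r/4.
\]
We have $T_\lambda(z)=T_\lambda(w)$ if and only if $z=w$ or $z+w=-\lambda$. Hence $T_\lambda$ is injective on $D_{5r}$, and its critical point $-\lambda/2$ has modulus greater than $5r$. Since $J_\lambda$ is invariant under $z\mapsto-\lambda-z$, it contains a point of modulus greater than $5r$.

\subsection{Trapped Bowen balls}

Let $n,L\ge1$. We say that a pair $(\lambda,x)\in\cA\times\C$ is \textit{$(n,L)$-trapped} if every $y\in\C$ such that
\begin{equation}\label{shadow}
|T_\lambda^jy-T_\lambda^jx|\le\varepsilon\qquad(0\le j\le n)
\end{equation}
satisfies
\begin{equation}\label{trap}
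|T_\lambda^jy|<3r\quad(0\le j\le L)\qquad\textnormal{and}\qquad T_\lambda^jy\neq y\quad(1\le j\le L).
\end{equation}
Condition (\ref{shadow}) is closed and confines $y$ to a compact disk around $x$, while (\ref{trap}) is open. Therefore the $(n,L)$-trapped pairs form an open set.

Let $\mathcal T(n,L)$ be the set of $\lambda\in\cA$ such that $(\lambda,x)$ is $(n,L)$-trapped for some $x\in J_\lambda$. Repelling periodic points are dense in $J_\lambda$ and persist under perturbation, so $\mathcal T(n,L)$ is open. The point of the next lemma is that $n$ does not depend on $L$.

\begin{lemma}\label{siegel}
Assume that $T_{\lambda_0}$ has a neutral cycle of bounded type contained in $D_r$. Then there is $n_0$ with the following property. For all $n\ge n_0$ and $L\ge1$, every $\lambda$ close enough to $\lambda_0$ for which the continuation of this cycle is a Cremer cycle belongs to $\mathcal T(n,L)$.
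\end{lemma}

\proof
Put $T=T_{\lambda_0}$, let $q$ be the period of the cycle, and let $\Delta$ be one of its Siegel disks. We apply Theorem \ref{Zhang} to $T^q$. By Carath\'eodory's theorem, the linearizing map extends to a homeomorphism $\varphi$ from the closed unit disk onto $\overline\Delta$, which conjugates an irrational rotation to $T^q$. For $s\in[0,1]$ put
\[
\Gamma_s=\bigcup_{j=0}^{q-1}T^j\circ\varphi(\{|w|=s\}),\qquad m(s)=\max_{z\in\Gamma_s}|z|.
\]
We have $T(\Gamma_s)=\Gamma_s$, and every forward orbit in $\Gamma_s$ is dense in $\Gamma_s$. The set $\Gamma_1$ contains the critical point of $T$, and so it is the $\omega$-limit set of this point.

The function $m$ is continuous, it is non-decreasing by the maximum principle, and it satisfies $m(0)<r$ and $m(1)>5r$. Choose $s$ with $m(s)=2r$, and let $\gamma$ be one of the $q$ Jordan curves of $\Gamma_s$ which meets the circle $\{|z|=2r\}$. This curve surrounds a point $p$ of the cycle, and $|p|<r$. Hence
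\begin{equation}\label{siegel-eq1}
\diam\gamma>r>2\varepsilon.
\end{equation}
Finally, let $W$ be the union of the sets $\Gamma_{s'}$ with $s'>0$ and $m(s')<3r$. It is an open subset of $D_{3r}$, it is invariant, and it contains no periodic point.

We claim that if $x\in\gamma$ and $y\in\C$ satisfy $|T^jy-T^jx|\le\varepsilon$ for all $j\ge0$, then $y\in W$. Note that the orbit of such a point $y$ lies in $\overline D_{2r+\varepsilon}$.

First, this orbit is not asymptotic to a cycle. Otherwise the sequence $(T^{kj}y)_{j\ge0}$ would converge for some multiple $k$ of $q$. Every tail of $(T^{kj}x)_{j\ge0}$ is dense in $\gamma$, so $\gamma$ would lie in a closed disk of radius $\varepsilon$, contrary to (\ref{siegel-eq1}).

Next, $y$ does not belong to the Julia set. Suppose it does, and let $\Lambda$ be its $\omega$-limit set. Then $T(\Lambda)=\Lambda\subset\overline D_{2r+\varepsilon}$. The set $\Lambda$ does not meet $\Gamma_1$, since every orbit in $\Gamma_1$ accumulates on the critical point. As $T$ has no parabolic cycle, Theorem \ref{Mane} shows that $T$ is expanding on $\Lambda$. But $T$ is a homeomorphism of $\Lambda$, so some iterate of its inverse halves all small distances. It follows that $\Lambda$ can be covered by a fixed number of sets of arbitrarily small diameter, \ie $\Lambda$ is finite. Then the orbit of $y$ is asymptotic to a cycle, which we have excluded.

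Thus $y$ lies in a bounded Fatou component, and $T^jy\in\Gamma_{s'}$ for some $j\ge0$ and some $s'<1$. We have $s'>0$, because the orbit is not asymptotic to a cycle. We also have $m(s')\le2r+\varepsilon$, because the orbit of $T^jy$ is dense in $\Gamma_{s'}$. So $\Gamma_{s'}\subset W$. Since $T(\Gamma_{s'})=\Gamma_{s'}$ and $T$ is injective on $D_{5r}$, the points $T^{j-1}y,\dots,y$ belong to $\Gamma_{s'}$ as well. This proves the claim.

The sets of pairs $(x,y)\in\gamma\times\C$ satisfying (\ref{shadow}) for $\lambda=\lambda_0$ are compact and decrease with $n$. By the claim their intersection lies in $\gamma\times W$. As $W$ is open, they lie in $\gamma\times W$ for all $n$ at least equal to some $n_0$. Consequently $(\lambda_0,x)$ is $(n,L)$-trapped for all $x\in\gamma$, $n\ge n_0$ and $L\ge1$.

Fix $n\ge n_0$ and $L\ge1$. By compactness of $\gamma$, for $\lambda$ close enough to $\lambda_0$ the pair $(\lambda,x)$ is $(n,L)$-trapped for all $x\in\gamma$, and the continuation $p(\lambda)$ of $p$ is surrounded by $\gamma$. Assume moreover that $p(\lambda)$ is a Cremer point. Then $J_\lambda$ is connected, it contains $p(\lambda)$, and it contains a point of modulus greater than $5r$. Hence $J_\lambda$ meets $\gamma$, and $\lambda\in\mathcal T(n,L)$.
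\endproof

\subsection{Generic parameters}

Let $\cN$ be the set of $\lambda\in\cA$ such that $T_\lambda$ has a neutral cycle contained in $D_r$, and let $\cC$ be the closure of $\cN$ in $\cA$. The set $\cN$ contains the unit circle. The space $\cC$ is locally compact, and hence it is a Baire space.

\begin{lemma}\label{pertur}
\begin{itemize}
\item[\textnormal{a)}] Each $\lambda\in\cN$ is a limit of parameters having a neutral cycle of bounded type in $D_r$. Each of the latter is a limit of parameters for which the continuation of this cycle is a Cremer cycle. When $|\lambda|=1$, all these parameters can be taken in the unit circle.
\item[\textnormal{b)}] For each $q\ge1$, every $\lambda\in\cN$ is a limit of elements of $\cN$ having no neutral cycle of period at most $q$.
\end{itemize}
\end{lemma}

\proof
For $k\ge1$, consider the algebraic curve
\[
X_k=\{(\lambda,z)\in\C^2:T_\lambda^k(z)=z\}
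\]
and the function $(\lambda,z)\mapsto(T_\lambda^k)'(z)$ on it. The equation of $X_k$ is monic in $z$, so each irreducible component projects onto the whole $\lambda$-plane. If the function were a constant of modulus $1$ on some component, then $T_{1/2}$ would have a neutral cycle in addition to its attracting fixed point, which is impossible. So the function is non-constant, and hence open, on each local branch of $X_k$ at a neutral point.

a) Let $k$ be the period of the neutral cycle. By openness, arbitrarily close to the given point of $X_k$, the multiplier takes all the values of an arc of the unit circle. This arc contains values of bounded type as well as Cremer values, and the corresponding cycles remain in $D_r$. When $|\lambda|=1$ the cycle is the fixed point $0$, whose multiplier is $\lambda$.

b) By the same argument we may assume that the cycle, of period $k$, has for multiplier a primitive $s$-th root of unity with $s>q$. Let $p$ be a point of this cycle. It is a simple root of $T_\lambda^{s'k}(z)-z$ for $1\le s'<s$, and a multiple root for $s'=s$. Let $p(\lambda')$ be its continuation as a root of $T_{\lambda'}^k(z)-z$. For $\lambda'\neq\lambda$ close to $\lambda$, the multiplier of $p(\lambda')$ is not an $s$-th root of unity, so $p(\lambda')$ is a simple root of $T_{\lambda'}^{sk}(z)-z$.

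Therefore $X_{sk}$ has a local branch at $(\lambda,p)$ other than the graph of $p(\cdot)$. By openness, this branch contains points $(\lambda',z')$ arbitrarily close to $(\lambda,p)$, with $z'\neq p(\lambda')$ and $|(T_{\lambda'}^{sk})'(z')|=1$. The cycle of $z'$ is neutral and lies in $D_r$. Its period is a multiple of $k$, since $z'$ is close to $p$. It is not $s'k$ with $s'<s$, since $p(\lambda')$ is the only root of $T_{\lambda'}^{s'k}(z)-z$ near $p$. So the period is $sk>q$, and this is the only neutral cycle of $T_{\lambda'}$.
\endproof

\begin{theorem}\label{generic}
Let $(L_n)$ be any sequence of positive integers, and let $\cP$ be either the unit circle or $\cC$.
\begin{itemize}
\item[\textnormal{a)}] The set of $\lambda\in\cP$ belonging to $\mathcal T(n,L_n)$ for infinitely many $n$ is a dense $G_\delta$ subset of $\cP$.
\item[\textnormal{b)}] The set of $\lambda\in\cC$ for which all the cycles of $T_\lambda$ are repelling is a dense $G_\delta$ subset of $\cC$.
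\end{itemize}
In particular, uncountably many $\lambda$ belong to $\mathcal T(n,L_n)$ for infinitely many $n$ and are such that $T_\lambda$ has a connected Julia set and only repelling cycles.
\end{theorem}

\proof
a) For each $k\ge1$ the set $O_k=\bigcup_{n\ge k}\mathcal T(n,L_n)$ is open. Let $V$ be a non-empty open subset of $\cP$. By Lemma \ref{pertur} a), it contains a parameter $\lambda_0$ as in Lemma \ref{siegel}. It also contains parameters arbitrarily close to $\lambda_0$ for which the continuation of the cycle is a Cremer cycle. Taking $n=\max\{k,n_0\}$ and $L=L_n$ in Lemma \ref{siegel}, we see that $V$ meets $O_k$. The assertion follows from Baire's theorem.

b) No element of $\cN$ has an attracting cycle, and having one is an open condition. So no element of $\cC$ has an attracting cycle. For each $q$, the set of $\lambda\in\cC$ having a neutral cycle of period at most $q$ is closed, and it is nowhere dense in $\cC$ by Lemma \ref{pertur} b). Again Baire's theorem applies.

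By Lemma \ref{pertur} b) the space $\cC$ has no isolated point, so its dense $G_\delta$ subsets are uncountable. The last assertion follows, since the connectedness of $J_\lambda$ is a closed condition on $\lambda$ which holds on $\cN$.
\endproof

Let $\mu_\lambda$ be the measure of maximal entropy of $T_\lambda$ on $J_\lambda$. We recall that $\mu_\lambda(T_\lambda A)=2\mu_\lambda(A)$ whenever $T_\lambda$ is injective on the Borel set $A$ \cite{flm}.

\begin{corollary}\label{consequences}
Let $M:\mathbb N\to\mathbb N$ be any function. For a generic $\lambda$ in the unit circle, and for uncountably many $\lambda$ such that all the cycles of $T_\lambda$ are repelling, there are a point $x'\in J_\lambda$, infinitely many integers $n$, and points $x_n\in J_\lambda$ with the following properties.
\begin{itemize}
\item[\textnormal{a)}] $B_n(x_n,\varepsilon)\cap T_\lambda^{-(n+m)}B_0(x',\varepsilon)=\emptyset$ for $0\le m\le M(n)$.
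\item[\textnormal{b)}] $\mu_\lambda(B_n(x_n,\varepsilon))\le2^{-M(n)}$.
\item[\textnormal{c)}] $B_n(x_n,\varepsilon)$ contains no periodic point of period at most $M(n)$, and no point of $T_\lambda^{-m}(x')$ with $m\le M(n)$.
\end{itemize}
\end{corollary}

\proof
We apply Theorem \ref{generic} with $L_n=n+M(n)$. Choose $x_n\in J_\lambda$ such that $(\lambda,x_n)$ is $(n,L_n)$-trapped, and $x'\in J_\lambda$ with $|x'|>5r$. Then $B_0(x',\varepsilon)$ is disjoint from $D_{3r}$, so a) and c) follow from (\ref{trap}). Since $T_\lambda$ is injective on $D_{3r}$, the map $T_\lambda^{L_n}$ is injective on $B_n(x_n,\varepsilon)$. Therefore
\[
2^{L_n}\mu_\lambda(B_n(x_n,\varepsilon))=\mu_\lambda\bigl(T_\lambda^{L_n}B_n(x_n,\varepsilon)\bigr)\le1,
\]
which gives b).
\endproof

\begin{remark}
Take $M(n)=n^2$. By a), these maps fail not only Property \ref{gluing} but also the weak specification property of \cite{mar}, in which the gaps may be any sublinear function of the lengths of the segments. By b), the measure $\mu_\lambda$ is not a weak Gibbs measure for any continuous potential, since such a measure gives mass at least $e^{-Cn}$ to all the balls $B_n(x,\varepsilon)$, for some constant $C$ and all large $n$. By c), neither the periodic points of period $n$ nor the $n$-th preimages of $x'$ are $(n,\varepsilon)$-spanning for all large $n$, and enlarging their order to $n^2$ does not help.
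\end{remark}

\section{Specification and local connectivity}\label{section-lc}

For quadratic polynomials, the hypothesis b) of Theorem \ref{main} can be read on the critical point. This leads to the following statement, in which the implications other than (iii)$\Rightarrow$(iv) are classical.

\begin{theorem}\label{lc}
Let $T$ be a quadratic polynomial with connected Julia set $J$. Assume that $T$ is not infinitely renormalizable, and that its critical point is not on the boundary of a periodic Siegel disk. The following conditions are equivalent.
\begin{itemize}
\item[\textnormal{(i)}] $J$ is locally connected.
\item[\textnormal{(ii)}] $T$ has specification on $J$.
\item[\textnormal{(iii)}] $T$ fulfils Property \ref{gluing}.
\item[\textnormal{(iv)}] $T$ has no irrationally neutral cycle.
\end{itemize}
\end{theorem}

\proof
If (i) holds, the landing of external rays makes $(J,T)$ a factor of the doubling map of the circle \cite{mil}, and (ii) follows. Clearly (ii) implies (iii). Assume (iv). If $T$ has an attracting or parabolic cycle in $\C$, then (i) is a theorem of Douady and Hubbard (\cf \cite{mil}, \S 19). Otherwise all cycles are repelling, and (i) is a theorem of Yoccoz \cite{hub}.

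It remains to show that (iii) implies (iv). Cremer cycles are excluded by Theorem \ref{main} a). Suppose that $T$ has a cycle of Siegel disks $(\Delta_j)_{j\in\mathbb Z/q\mathbb Z}$. Let $\widehat\Delta_j$ be the union of $\overline\Delta_j$ and of the bounded components of its complement. These components lie in the Fatou set, so $\widehat\Delta_j\cap J=\partial\Delta_j$.

The critical value $v$ belongs to $J$, and its only preimage is the critical point. Since $\partial\Delta_j=T(\partial\Delta_{j-1})$, our assumption gives $v\notin\widehat\Delta_j$. The set $\widehat\Delta_j$ is a continuum with connected complement, so it has a basis of neighborhoods consisting of Jordan domains with smooth boundary. On such a neighborhood omitting $v$, the branch of $T^{-1}$ sending $\Delta_j$ to $\Delta_{j-1}$ is univalent, and it maps $\widehat\Delta_j$ onto $\widehat\Delta_{j-1}$.

It follows that $T^q$ and its inverse branch preserving $\Delta_0$ are univalent near $\widehat\Delta_0$. Hence $\overline\Delta_0$ lies in an admissible domain, and (iii) fails by Theorem \ref{main} b).
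\endproof

\begin{remark}
The Siegel case of Theorem \ref{lc} does occur, since Herman constructed quadratic Siegel disks with no critical point on their boundary \cite{dou-siegel}. On the other hand, $J_\lambda$ is locally connected for Lebesgue almost every $\lambda$ in the unit circle \cite{pet-zak}. So on this circle specification holds almost everywhere, and it fails generically.
\end{remark}

\begin{remark}\label{open}
By the theorem of Yoccoz, the polynomials with only repelling cycles given by Corollary \ref{consequences} (with $M(n)\to\infty$) are infinitely renormalizable. Thus specification can also fail in that class. We do not know whether specification implies local connectivity for all infinitely renormalizable quadratic polynomials, or for those whose critical point lies on the boundary of a Siegel disk. In both cases the relevant invariant sets contain the critical point, and Lemma \ref{minimal} does not apply to them.
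\end{remark}

\end{document}
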